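\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\stmt}[1]{\smallskip\noindent\textit{#1.}}
\begin{document}
\title{Exact Charge Gap of Quantum Hall Ferromagnets in High Landau Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that at every sufficiently large odd filling factor $\nu=2k+1$ the
fully polarized quasiparticles are the exact lowest charged states of the
Coulomb Hamiltonian projected to Landau level $k$, at zero Zeeman energy. The
proof covers arbitrary many-body states with any number of reversed spins. No
skyrmion of any size is bound, and the charge gap equals the exchange energy
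without correction. The threshold in $k$ is finite but is not evaluated.
\end{abstract}
\maketitle

Exchange aligns the spins in a half filled, spin degenerate Landau level, and
an added charge may lower its energy by reversing some of them. At $\nu=1$ and
zero Zeeman energy it reverses arbitrarily many and becomes a skyrmion
\cite{skkr}. Following finite size results of Jain and Wu \cite{jainwu}, Wu
and Sondhi \cite{ws} argued that it reverses none at $\nu=2k+1$, $k\ge1$. They
compared the infinite skyrmion with the polarized quasiparticle, and found the
energy ratios $7/6$ at $\nu=3$ and $145/82$ at $\nu=5$. They also pointed out
that their gradient expansion cannot reach small skyrmions.

Transport experiments \cite{schmeller}, Hartree-Fock calculations
\cite{fertig} and diagonalizations of about a dozen electrons \cite{wojs} have
since supported their conclusion, although a thick layer can overturn it
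\cite{cooper,fertig,wojs}. Exact skyrmion eigenstates are known for contact
interactions \cite{mfb,gao} and make accurate trial states for longer ranged
ones \cite{gao}. For high levels, Aleiner and Glazman computed the polarized
gap with screening \cite{ag}, and Moessner and Chalker showed that
Hartree-Fock theory becomes exact as $k\to\infty$ for a hard core interaction,
at high temperature or finite size \cite{mc}. None of these works bounds the
Coulomb energy from below by that of the polarized quasiparticle over all spin
states, and we know of no such bound in any level.

Here we prove it for all large $k$. We show 1) that no state of unit charge
lies below the polarized quasiparticle, whatever its size, shape or
correlations, and 2) that nothing is gained by combining several charges, up
to a power of $k$ in number. The reason is that in a high level the
interaction between guiding centers is on average logarithmic over many
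octaves of length. A logarithmic interaction turns out to be exactly a sum of
nonnegative operators that vanish on a polarized hole. Some count singlet
pairs, and the others are nonnegative because the charge in a disc is an
integer. The integrality inequality is familiar from point processes
\cite{yamada} and hypermetric geometry \cite{deza}, and the resolution of a
potential into discs follows Fefferman and de la Llave \cite{fdl}.

\head{Model and Result}
We work on the plane, with the magnetic length and the Coulomb energy at that
distance as units. The orbitals $|i\rangle$, $i\ge0$, of level $k$ are
eigenstates of $\hat n=a^\dagger a$, where $a$ is the oscillator of the guiding
center $\mathbf R$. The magnetic translations
$U_q=e^{i\mathbf q\cdot\mathbf R}$ have
$\langle i|U_q|i\rangle=\ell_i(q^2/2)$. The Laguerre functions
$\ell_i(x)=L_i(x)e^{-x/2}$ are orthonormal on $x>0$ and bounded by one.

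States are built on the filled spin up level by adding spin up holes $h$ and
spin down electrons $e$. The charge $Q$ is the number of holes minus the number
of electrons, and the number $K$ of reversed spins is the smaller of the two.
For an orbital operator $A$ let $\rho(A)=\sum_hA^T_h-\sum_eA_e$. The projected
Coulomb Hamiltonian is
\begin{equation}
H=\frac12\int\frac{d^2q}{2\pi}\,w_k(q^2)\,\rho(U_q)^\dagger\rho(U_q),
\qquad w_k(x)=\frac{\ell_k(x/2)^2}{\sqrt x},
\end{equation}
up to a constant and a multiple of $Q$, neither of which affects the gap. It is
bounded in each sector $(Q,K)$. A lone hole or electron has energy
$\Delta_k/2$, where
\begin{equation}
\Delta_k=\int_0^\infty\!dq\,\ell_k(q^2/2)^2
=\sqrt{\frac\pi2}\sum_{j=0}^kb_j^2\,b_{k-j},
\qquad b_j=4^{-j}\binom{2j}{j},
\end{equation}
is the exchange gap \cite{kh}. The sum follows from
$L_k=\sum_jb_jL^{(-1/2)}_{k-j}$ and orthogonality.

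\stmt{Theorem}
There are constants $k_0$ and $\delta>0$ with the following property. If
$k\ge k_0$ and $|Q|\le k^{\delta/2}$, then for every $K$ the bottom of the
spectrum of $H$ in the sector $(Q,K)$ is
\begin{equation}
E(Q,K)=\tfrac12|Q|\Delta_k .
\end{equation}
For $Q=\pm1$ the eigenstates with this energy are precisely the states with
$K=0$. In particular the charge gap is $\Delta_k$.

\smallskip
The inequality $E(Q,K)\le|Q|\Delta_k/2$ is obtained by placing $|Q|$ polarized
charges and $K$ long wavelength magnon packets far apart. Their mutual
interactions tend to zero by the Riemann-Lebesgue lemma. For the lower bound we
may take $Q\ge1$, by $H\ge0$ and particle-hole symmetry.

We write $X\lesssim Y$ for $X\le CY$, as an operator inequality where
appropriate. All constants $c,C$ are absolute. The number $\delta\le1/40$ is
fixed at the end, and $k$ is assumed large in terms of $\delta$. We set
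\begin{equation}
\tau_0=k^{1-4\delta},\qquad J=k^{1-2\delta},\qquad
\eta=k^{-1/2-\delta}\ln k .
\end{equation}
For a sequence tending to zero, $\TV(V)=\sum_m|V_{m+1}-V_m|$. Finally
$y_\pm=\max(\pm y,0)$.

\head{Charges and Singlets}
We identify a weight $w=\sum_mV_m\ell_m$ with its sequence of pseudopotentials
$V_m$ \cite{haldane} and define
\begin{equation}
H[w]=H[V]=\int\frac{d^2q}{2\pi}\,w(q^2)
\left[\rho(U_q)^\dagger\rho(U_q)-Q\right].
\end{equation}
The aim is to show that $H[w_k]=2H-Q\Delta_k$ is nonnegative.

A bar will denote the integral $\int d^2q/2\pi$ over all magnetic translates of
an operator, averaged over rotations. For one particle $\overline A=\Tr A$. For
two particles the bar traces out the center of mass, so
$\overline W=\frac12\sum_m\Tr(W\Pi_m)\Pi_m$. Here
\begin{equation}
\Pi_m=\int\frac{d^2q}{\pi}\,\ell_m(q^2)\,U_q\otimes U_q^\dagger
\label{Pi}
\end{equation}
projects on relative angular momentum $m$. It satisfies
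$\Tr[(A\otimes1)\Pi_m]=2\Tr A$, and it annihilates $|i,j\rangle$ if $i+j<m$.

Let $W=\sum_rA_r\otimes A'_r$ be symmetric under exchange and involve finitely
many orbitals. Define
$\widehat W=\sum_r[\rho(A_r)\rho(A'_r)-\rho(A_rA'_r)]$, that is,
\begin{equation}
\widehat W=\sum_{h\ne h'}W^T_{hh'}+\sum_{e\ne e'}W_{ee'}
-2\sum_{e,h}W^{T_2}_{eh}+2\sum_e(C_W)_e ,
\label{What}
\end{equation}
where $T_2$ transposes the second factor and $C_W=\sum_rA_rA'_r$. By
Eq.~(\ref{Pi}), the bar of $\widehat W$ is $H[V]$ with $V_m=\Tr(W\Pi_m)$.
Likewise, expanding a real diagonal trace class $A$ in the $U_q$ gives
\begin{equation}
\overline{\rho(A)^2-\rho(A^2)}=H[w_A],\qquad
w_A(x)=\Big[\sum_iA_{ii}\,\ell_i(x/2)\Big]^2 .
\label{wA}
\end{equation}

Two kinds of nonnegative operators will be used. If $F$ is a finite rank
projector, $\rho(F)=\Tr F-\cN(F)$, where $\cN(F)$ counts the physical electrons
of both spins in its range. This is an integer, so
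\begin{equation}
D(F)=\rho(F)[\rho(F)-1]\ge0 .
\end{equation}
The disc $F_n$ projects on the orbitals $i<n$, and we put
$d_n=\overline{D(F_n)}/n^2$.

Next, let $\cS(W)=\sum_{i\ne j}W_{ij}\,p_{ij}$, where the sum is over physical
electrons and $p_{ij}$ projects on the spin singlet. Then $\cS(W)\ge0$ for
$W\ge0$, and
\[
\cS(\pr u\otimes\pr v)=B_{uv}^\dagger B_{uv},\qquad
B_{uv}=(c_{v\downarrow}c_{u\uparrow}-c_{v\uparrow}c_{u\downarrow})/\sqrt2 .
\]
The operator $P_m=\cS(\Pi_m)/2$ vanishes for odd $m$, and
$\overline{\cS(W)}=\sum_m\Tr(W\Pi_m)P_m$. For $W=\pr{uu}$, both $\widehat W$
and $\cS(W)$ equal twice the projector on double occupancy of $u$. Such $W$ span
the operators on symmetric pair states, so
\begin{equation}
H[\ell_m]=P_m\ge0\qquad(m\ \text{even}).
\label{even}
\end{equation}
Equation (\ref{What}) shows that the $H[\ell_m]$ are bounded uniformly in $m$
in each sector, so the sums below converge in norm.

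We also need the thermal state $\theta_N$, which is diagonal with entries
$\theta_N(i)=N^i/(N+1)^{i+1}$. It results from displacing $|0\rangle$ by
$a\to a+\alpha$, with $\alpha$ a complex Gaussian of variance
$\av{|\alpha|^2}=N$. Hence, for $N_1+N_2=2N$,
\begin{equation}
\overline{\cS(\theta_{N_1}\otimes\theta_{N_2})}
=\sum_m\theta_N(m)P_m\equiv T_N .
\end{equation}
Note that $F_n\lesssim n\theta_n$, and that $\theta_{N'}\lesssim\theta_N$ for
$N/2\le N'\le N$. We put $\cP=k^{-1}\sum_{m\le k}P_m$.

\head{Laguerre Estimates}
We use two cases of a classical product formula \cite{gr}:
\begin{align}
\ell_k(x/2)^2&=\sum_{j\le k}b_jb_{k-j}\,\ell_{2j}(x),\label{prod0}\\
w_{F_{n+1}}(x)&=(n+1)\sum_{j\le n}\frac{b_jb_{n-j}}{j+1}
\sum_m(2j+1-m)_+\,\ell_m(x).\label{prod1}
\end{align}
The sequence $b_j$ is decreasing, convex and of order $(j+1)^{-1/2}$. The
Gaussian weight $e^{-\tau x}$ has pseudopotentials $(1-z)z^m$, where
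$z=z(\tau)=(2\tau-1)/(2\tau+1)$ and $d\tau=dz/(1-z)^2$.

Multiplication by $e^{-\tau x}$ acts on sequences by the symmetric matrix
$G_\tau(i,j)=\int_0^\infty e^{-\tau x}\ell_i\ell_j\,dx$. A Gaussian
displacement of variance $\tau$ acts on diagonal density matrices in the same
way. By the Laguerre recursion $G_\tau=e^{\tau\mathcal L}$, where
\[
(\mathcal LV)_m=(m+1)(V_{m+1}-V_m)-m(V_m-V_{m-1})
\]
generates a birth and death process. Thus $G_\tau$ is stochastic and totally
positive. It preserves monotonicity and does not increase the number of sign
changes of a bounded sequence \cite{km}. The first property shows that it does
not increase $\TV$. The second, applied to $\delta_{ij}-t$, shows that
$\{i:G_\tau(i,j)>t\}$ is an interval. We have moreover
\begin{align}
G_\tau(i,j)&\lesssim(1+\tau j+\tau^2)^{-1/2},\label{G1}\\
G_\tau(i,j)&\le2e^{3\lambda j/2}(1+\lambda)^{-i}
\qquad(0<3\lambda\tau\le1),\label{G2}\\
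G_\tau(i,j)&\ge e^{-j/\tau}\theta_\tau(i).\label{G3}
\end{align}

To prove these, put $g=[1+\tau(1-z)]^{-1}$. The Laguerre generating function
gives
\[
\sum_iG_\tau(i,j)z^i=g\left(\frac{\tau+zg}{1+\tau}\right)^j .
\]
Setting $z=1+\lambda$ yields (\ref{G2}). For $\tau\le1$ the modulus at
$z=e^{i\phi}$, $|\phi|\le\pi$, is at most $e^{-cj\tau\phi^2}$, which yields
(\ref{G1}). In general the right side is the mean of $z^rg^{r+1}$, with $r$
binomial with parameters $j$ and $1/(1+\tau)$. The term $r=0$ yields
(\ref{G3}). For $\tau\ge1$ the coefficients of $g^{r+1}$ are
$\lesssim\tau^{-1}(r+1)^{-1/2}$. This is immediate for $r=0$, and follows for
$r\ge1$ by integrating $|g|^{r+1}\le(1+c\tau^2\phi^2)^{-(r+1)/2}$. The mean of
$1/(r+1)$ is at most $\min[1,(1+\tau)/(j+1)]$, which completes (\ref{G1}).

Now write
\begin{equation}
w_k(x)=\int_0^\infty\frac{d\tau}{\sqrt{\pi\tau}}\,e^{-\tau x}\ell_k(x/2)^2
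=w_<(x)+w_>(x),
\label{split}
\end{equation}
where the two parts come from $\tau<\tau_0$ and $\tau>\tau_0$. The function
$e^{-\tau x}\ell_j(x/2)^2$ is $w_A$ for
$A=A_{\tau,j}=\sum_iG_\tau(i,j)\pr i$. Hence
$\Delta_k=\int d\tau\,(\pi\tau)^{-1/2}\Tr A_{\tau,k}^2$, which (\ref{G1})
bounds by $Ck^{-1/2}\ln k$. The recursion gives
$\int x^4\ell_k^2\,dx\lesssim k^4$, and therefore also
\begin{equation}
\int d^2q\,w_k(q^2)(1+q^2/k)^3\lesssim k^{-1/2}\ln k .
\label{moment}
\end{equation}

\head{Short Wavelengths}
The leading part of $w_<$ is a multiple of
\[
w_*(x)=\int_{1/(4\tau_0)}^{\tau_0}e^{-\tau x}\,d\tau ,
\]
which is a logarithmic interaction cut off at both ends. Let $z_0=z(\tau_0)$.

\stmt{Lemma 1}
There are $\xi_n\ge0$, with $\xi_n\gtrsim n^{-3/2}$ for $6\le n\le\tau_0$, such
that
\begin{equation}
H[w_*]=\sum_{n\ge0}\xi_n(n+1)\,d_{n+1}+\sum_m\frac{z_0^{m+1}}{m+1}P_m .
\label{log}
\end{equation}
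Consequently, for any given state there are integers
$n\in[k^{1/4},2k^{1/4}]$ and $N\in[k^{1/2},k^{3/4}]$ with
\begin{equation}
\av{T_N+d_n}\lesssim\av{H[w_*]}/\ln k .
\label{choice}
\end{equation}

\stmt{Proof}
The pseudopotentials are $V_m=\int_{-z_0}^{z_0}z^m\,dz/(1-z)$. Combining $z$
with $-z$ and summing geometric series, separately for even and odd $m$, one
finds
\[
V_m=\sum_{j\ge0}\kappa_j(2j+1-m)_+
+\frac{1+(-1)^m}2\,\frac{z_0^{m+1}}{m+1},\qquad
\kappa_j=\int_0^{z_0}z^{2j}(1-z^2)\,dz .
\]
Put $y_j=(j+1)\kappa_j/b_j$. By (\ref{even}) and (\ref{prod1}), the identity
(\ref{log}) holds if $y_j=\sum_{n\ge j}b_{n-j}\xi_n$. Since
$\sum_ib_it^i=(1-t)^{-1/2}$ and $y_j$ decays exponentially, a solution is
\[
\xi_n=\sum_{i\ge1}\frac{b_i}{2i-1}\,(y_n-y_{n+i}).
\]
The ratio $\kappa_{j+1}/\kappa_j$ is a mean of $z^2$ and increases with $z_0$,
so it is at most its value $(2j+1)/(2j+5)$ at $z_0=1$. Therefore
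$y_{j+1}/y_j\le(2j+4)/(2j+5)$ and $\xi_n\ge y_n/(4n+10)$. For
$6\le n\le\tau_0$ the range $1-3/n<z<1-2/n$ gives $\kappa_n\gtrsim n^{-2}$, so
$y_n\gtrsim n^{-1/2}$.

For (\ref{choice}), note that
$\sum_{N\le k^{3/4}}\theta_N(m)/N\lesssim z_0^{m+1}/(m+1)$, because
$\tau_0\ge k^{9/10}$. Thus
$\sum_NT_N/N+\sum_nd_n/\sqrt n\lesssim H[w_*]$ over the stated ranges. Choose
$N$ and $n$ to minimize $\av{T_N}$ and $\av{d_n}$. $\square$

\stmt{Lemma 2}
With $c_k=b_k/\sqrt{2\pi}$ we have
\begin{equation}
w_<=c_kw_*+w_g+V^++V^{\rm err},\qquad
w_g=c_k\int_{\tau_0}^{2J}\mu(\tau)e^{-\tau x}d\tau ,
\label{decomp}
\end{equation}
where $0\le\mu(\tau)\le\sqrt{\tau_0/\tau}$. The sequence $V^+$ is nonnegative,
vanishes for odd $m$, and is $\gtrsim k^{-3/2}$ for even $m$ with $2\le m\le k$.
The error satisfies $\TV(V^{\rm err})\lesssim\eta$ and
$|V^{\rm err}_m|\lesssim\eta e^{-m/k}$.

\stmt{Proof}
We separate from $\ell_k(x/2)^2$ the function
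\[
f_0(x)=\frac{b_k}{\sqrt2\,\pi}\int_{1/(4J)}^J
e^{-\sigma x}\frac{d\sigma}{\sqrt\sigma}.
\]
Its odd pseudopotentials vanish. At $m=2j$ it has the value $b_k(b_j-t_j)$,
where
\[
t_j=\frac2\pi\int_{z(J)}^1\frac{z^{2j}\,dz}{\sqrt{1-z^2}}
\]
is decreasing, at most $b_j$, and $\lesssim J^{-1/2}$.

The contribution of $f_0$ to $w_<$ is $c_k\int\mu(\tau)e^{-\tau x}d\tau$. Here
$\mu(\tau)=\pi^{-1}\int d\sigma\,[\sigma(\tau-\sigma)]^{-1/2}\le1$, with the
integral restricted to $1/(4J)<\sigma<J$ and $0<\tau-\sigma<\tau_0$. The range
$\tau>\tau_0$ gives $w_g$. On the range that defines $w_*$ we have
$1-\mu\lesssim(J\tau)^{-1/2}$. The pseudopotentials of $e^{-\tau x}$ have
absolute sum $\max[1,1/(2\tau)]$, so replacing $\mu$ by 1 makes an error of
absolute sum $\lesssim c_k\sqrt{\tau_0/J}\lesssim\eta$. For $\tau<1/(4\tau_0)$
we have $z<0$, and we write $z^m=[1+(-1)^m]|z|^m-|z|^m$. The first term goes
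into $V^+$, and the second contributes $\lesssim c_k/\tau_0$ to
$\TV(V^{\rm err})$.

By (\ref{prod0}), $\ell_k(x/2)^2-f_0$ is supported on $m=2j$, with values
\[
\beta_j=b_j(b_{k-j}-b_k)+b_kt_j\qquad(j\le k).
\]
We must apply $\int_0^{\tau_0}d\tau\,(\pi\tau)^{-1/2}G_\tau$ to it. The terms
$j>k$ have absolute sum $\lesssim Je^{-k/J}$ and go into the error. The terms
$k-J<j\le k$ have sum $\lesssim\sqrt{J/k}=k^{-\delta}$. For each of them
$G_\tau(\cdot,2j)$ is unimodal, with $\TV\lesssim(1+\tau k)^{-1/2}$ by
(\ref{G1}). After integration they contribute $\lesssim\eta$ to the variation.

The terms $j\le k-J$ form the sequence $[1+(-1)^m]v_m$, where
$v_{2j}=v_{2j+1}=\beta_j/2$ in this range and $v_m=0$ beyond it. The first term
of $\beta_j$ is the product of the increasing sequences $jb_j$ and
$(b_{k-j}-b_k)/j$, and the second term decreases. Hence
$\TV(v)\lesssim(kJ)^{-1/2}$. Put $u_m(\tau)=e^{-(4m+2)\tau}v_m$. Then
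$(\partial_\tau-\mathcal L)[(-1)^mu]=(-1)^m\mathcal Lu$. By Duhamel's formula,
$G_\tau[(-1)^mv]$ differs from $(-1)^mu(\tau)$ in absolute sum by at most
\[
2\int_0^\infty\!dt\sum_m(m+1)|u_{m+1}(t)-u_m(t)|
\lesssim\TV(v)+\sum_m\frac{v_m}{m+1}\lesssim\frac{\ln k}{\sqrt{kJ}} .
\]
Both $G_\tau v$ and $u(\tau)$ have variation $\lesssim\TV(v)$. Therefore
$G_\tau[v+(-1)^mv]$ equals $[1+(-1)^m]u(\tau)$ up to a sequence of variation
$\lesssim(kJ)^{-1/2}\ln k$. After integration this variation is
$\lesssim\eta$. The main term goes into $V^+$, and contributes
$\gtrsim\beta_j/\sqrt j\gtrsim k^{-3/2}$ for $1\le j\le k/2$.

Finally, for $m>4k$ the pseudopotentials of $w_<$, $w_*$ and $w_g$ are all
$\lesssim ke^{-cm/J}$. For $w_<$ this is (\ref{G2}) with $\lambda=1/(3J)$. We
may therefore move the entries of $V^+$ with $m>4k$ into $V^{\rm err}$, after
which both bounds on $V^{\rm err}$ hold. $\square$

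\head{Singlets at Different Separations}
To control the other terms we need to know that distant spins are aligned when
nearby ones are. The argument resembles the path comparison of random
transpositions \cite{dsc}. Here the path must also be occupied by electrons,
which the operators $D$ ensure. Let $\gamma=21/20$.

\stmt{Lemma 3}
There is an $n_0$ such that, for projectors $F,F',F''$ of rank $n\ge n_0$ and
density matrices $A,A'$,
\begin{align}
\cS(A\otimes A')&\lesssim
\frac{\cS(A\otimes F)+\cS(A'\otimes F)}{n}+\frac{D(F)}{n^2},\label{tri1}\\
\cS(F\otimes F'')&\le\frac{4^\gamma}2\,[\cS(F\otimes F')+\cS(F'\otimes F'')]
+C[D(F)+D(F')+D(F'')].\label{tri2}
\end{align}

\stmt{Proof}
Three spins satisfy $p_{12}\le2(p_{13}+p_{23})$. Indeed all three projectors
vanish at total spin $3/2$, and on the two doublets they project on three unit
vectors with sum zero. Tensor this inequality with positive orbital operators
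$A\otimes A'\otimes A''$ and sum over triples of electrons. The left side
becomes
\begin{equation}
\sum_{u,v}A_uA'_v\,B_{uv}^\dagger\,\cN(A'')\,B_{uv},
\label{triple}
\end{equation}
where $u,v$ run over eigenvectors and $\cN(A'')=\Tr A''-\rho(A'')$. The terms on
the right have the same form with the operators permuted.

Since $\cN(A'')\le2\Tr A''$, (\ref{triple}) is at most
$2\Tr A''\,\cS(A\otimes A')$. When $A''=F$ we can do better. For fixed
$\epsilon>0$ we have
$|\cN(F)-n|\le\epsilon n+n\,\mathbf 1[|\rho(F)|>\epsilon n]$. The operator
$B_{uv}$ has norm at most $\sqrt2$ and changes $\rho(F)$ by at most two. For
large $n$ it follows that
\[
B_{uv}^\dagger\mathbf 1[|\rho(F)|>\epsilon n]B_{uv}
\le2\cdot\mathbf 1[|\rho(F)|>\epsilon n-2]\le\frac{16D(F)}{\epsilon^2n^2}.
\]
So (\ref{triple}) lies between $(1\pm\epsilon)n\,\cS(A\otimes A')$, up to
$\pm16\Tr A\Tr A'\,D(F)/(\epsilon^2n)$. Using this on the left and the crude
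bound on the right gives (\ref{tri1}). Using it on both sides, with $\epsilon$
small, gives (\ref{tri2}), because $4^\gamma/2>2$. $\square$

\stmt{Lemma 4}
Let $n_0\le n\le N/2$ and $\Gamma=T_N+d_n$. Let $F_I$ project on an interval
$I\subset[0,s)$ of orbitals, $s\ge1$. Then
\begin{align}
T_M&\lesssim(M/N)^\gamma\,\Gamma\qquad(M\ge N),\label{grow}\\
\overline{\rho(F_I)_-}&\lesssim\big(|I|+s^{17/12}/N\big)\Gamma .\label{neg}
\end{align}
There is also a constant $c_1\in(0,1/2)$ such that
\begin{equation}
T_M\lesssim(M/k)^\gamma(\cP+d_n)\qquad(M\ge k,\ n_0\le n\le c_1k).
\label{growk}
\end{equation}

\stmt{Proof}
Let $f=F_n/n$, let $f^\alpha$ be its displacement by $\alpha$, and put
$g(\alpha)=\overline{\cS(f\otimes f^\alpha)}$. For $|\alpha|^2\le N$, apply
(\ref{tri1}) with an intermediate disc displaced by a Gaussian of variance
$N/2$. Seen from the center of either $f$ or $f^\alpha$, the mean of the
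normalized intermediate disc is $\lesssim\theta_{n+N}$. Thus
$g(\alpha)\lesssim T_{n+N/2}+d_n\lesssim\Gamma$. By (\ref{tri2}),
$g(2\alpha)\le4^\gamma g(\alpha)+Cd_n$. Iteration gives
$g(\alpha)\lesssim(1+|\alpha|^2/N)^\gamma\Gamma$ for all $\alpha$.

Average this over a Gaussian $\alpha$ of variance $2M$. The relative oscillator
$(a_1-a_2)/\sqrt2$ starts with $m\le2n\le M$ and is displaced with variance $M$.
By (\ref{G3}) the mean of $g$ is at least $T_M/e$. This proves (\ref{grow}).

For (\ref{growk}) take $N=2c_1k$. The part of $T_N$ with $m\le k$ is at most
$\cP/(2c_1)$. The rest is at most $2e^{-k/(2N+2)}T_{2N}$, which by (\ref{grow})
is at most $\Gamma/2$ if $c_1$ is small. Hence $\Gamma\lesssim\cP+d_n$ for this
$N$, and (\ref{growk}) follows.

We turn to (\ref{neg}). Given an orbital $j$, put $M=N+j$. Apply (\ref{tri1}) to
$\pr j$ and $f$, with the intermediate disc displaced with variance $M$. Its
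normalized mean is $\lesssim\theta_{n+M}$. For every $i\le M$, the properties
stated below (\ref{Pi}) give
\[
\Tr[(\pr i\otimes\theta_{n+M})\Pi_m]\le2\theta_{n+M}\big((m-i)_+\big)
\lesssim\theta_{n+M}(m).
\]
Therefore $\overline{\cS(\pr j\otimes f)}\lesssim T_{n+M}+d_n
\lesssim(1+j/N)^\gamma\Gamma$. Now take any unit vector $u$, and apply
(\ref{tri1}) to $A=A'=\pr u$ with a disc centered at $\alpha$. Rotations about
that center remove the off-diagonal elements of $\pr u$, so
\begin{equation}
\overline{B_{uu}^\dagger B_{uu}}\lesssim
\big(1+\langle u|X^\gamma|u\rangle/N\big)\Gamma,
\qquad X=(a-\alpha)^\dagger(a-\alpha).
\label{doublon}
\end{equation}

Negative charge in $I$ requires doubly occupied orbitals. Thus
$\rho(F_I)_-\le\frac12\sum_uB_{uu}^\dagger B_{uu}$ for every orthonormal basis
of the range of $F_I$. Cut $I$ wherever $\sqrt i$ crosses a multiple of
$s^{1/6}$, and use the discrete Fourier basis in each of the at most
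$s^{1/3}+1$ blocks. For each vector choose $\alpha=\langle u|a|u\rangle$. In a
block $[j,j+l)$, $|\alpha|$ is the mean of $\sqrt i$ minus $\sqrt j/l$. Hence
$\av X=\av{\hat n}-|\alpha|^2\le s^{1/3}+2s/l$, while $\av{X^2}\lesssim s^2$.
Summing over the basis gives $\sum_u\av X\lesssim s^{4/3}$ and
$\sum_u\av{X^2}\lesssim s^3$. By H\"older's inequality,
\[
\sum_u\av{X^\gamma}\lesssim s^{4(2-\gamma)/3+3(\gamma-1)}=s^{17/12}.
\]
Summing (\ref{doublon}) now proves (\ref{neg}). $\square$

\head{Long Wavelengths}
The part $w_>$ favors skyrmions, and we must limit what it can gain. Let
$N_0=\lceil k\ln^2k\rceil$. Let $\Omega$ project on the states with
$\cN(F_{N_0})<c_2k$, in which this disc is nearly empty. The small constant
$c_2$ is fixed in the next proof.

\stmt{Lemma 5}
With $\Gamma$ as in Lemma 4, for $j\ge0$ and $\tau\ge1$,
\begin{equation}
H[e^{-\tau x}\ell_j(x/2)^2]
+C\left[\frac1{\sqrt{\tau(j+\tau)}}+\frac{(j+\tau)^{9/20}}{\tau N}\right]
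\Gamma\ge0 .
\label{long}
\end{equation}
If $j=k$ and $k\le\tau\le2k$, the left side is $\gtrsim\overline\Omega$.

\stmt{Proof}
By (\ref{G1}) we can write $A_{\tau,j}=\omega A$ with $0\le A\le1$ and
$\omega=C[\tau(j+\tau)]^{-1/2}$. The level sets $I_t=\{i:A_{ii}>t\}$ are nested
intervals, and their charges $h_t=\rho(F_{I_t})$ are commuting integers. Let
$\mathbb E$ average over independent uniform $t,t'\in(0,1)$, and let $t_<$ and
$t_>$ be the smaller and larger of the two. Then
$y\equiv\rho(A)=\mathbb Eh_t$ and $\rho(A^2)=\mathbb Eh_{t_>}$. Put
\[
Y=\mathbb E(h_{t_<}-h_{t_>})_-,\qquad Y'=\mathbb E(h_t)_- .
\]
Any two integers satisfy $\min(h,h')\le h_+h'_+$. Hence
\[
\rho(A^2)=Y+\mathbb E\min(h_t,h_{t'})\le Y+\min[\,y,(y+Y')^2\,].
\]
The last minimum is at most $y^2+3Y'$. If $y\notin(0,1)$ or $Y'\ge1$, this is
true of its first entry, and otherwise it is true of its second. We conclude
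that
\begin{equation}
Z\equiv\rho(A)^2-\rho(A^2)+Y+3Y'\ge\max(0,y^2-y).
\label{Z}
\end{equation}

The set $I_{t_<}\setminus I_{t_>}$ consists of at most two intervals, so
(\ref{neg}) applies to both $Y$ and $Y'$. We have $\mathbb E|I_t|=1/\omega$. By
(\ref{G2}), $I_t$ ends before $C(j+\tau)\ln[C(j+\tau)/t]$. Since
$17/12<29/20$, it follows that
\[
\overline{Y+3Y'}\lesssim[\omega^{-1}+(j+\tau)^{29/20}/N]\,\Gamma .
\]
Multiplying (\ref{Z}) by $\omega^2$ and taking the bar gives (\ref{long}).

For $j=k$ and $k\le\tau\le2k$, $\Tr A=1/\omega$ is of order $k$. By (\ref{G2})
the entries of $A$ with $i\ge N_0$ sum to less than one. So
$y\ge\omega^{-1}-\cN(F_{N_0})-2$. If $c_2$ is small, this gives $y\gtrsim k$ on
the range of $\Omega$, and $\omega^2Z\gtrsim\Omega$. $\square$

\smallskip
We shall borrow a little of $w_>$ to make the error nonnegative. Let $w_b$ be
the part of (\ref{split}) with $k<\tau<2k$. By (\ref{prod0}) and
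(\ref{G1})--(\ref{G3}), its pseudopotentials have $\TV\lesssim k^{-1/2}$ and lie
between $ck^{-1/2}e^{-m/k}$ and $Cke^{-cm/k}$. With
$\lambda=C\eta\sqrt k\le1/2$, the sequence $V'=V^{\rm err}+\lambda w_b$
therefore satisfies
\begin{equation}
0\le V'_m\lesssim ke^{-cm/k},\qquad\TV(V')\lesssim\eta .
\label{Vp}
\end{equation}
Now integrate Lemma 5 over $\tau$. For $w_>-\lambda w_b$ use $j=k$, and for
$w_g$ use $j=0$ with $\tau-1/2$ in place of $\tau$. For $N\ge\sqrt k$, since
$\tau_0\ge k^{9/10}$, the result is
\begin{equation}
\sqrt k\,H[w_>-\lambda w_b+w_g]\ge
ck\,\overline\Omega-C(1+\delta\ln k)\,\Gamma .
\label{longsum}
\end{equation}
The logarithm comes from $\tau_0<\tau<k$.

\head{The Remainder}
It remains to bound $H[V']$. For a disc $F_M$ whose electrons have total spin
$S$, put
\[
K_M=\cN(F_M)/2-S,\qquad\Lambda_M=M-2S .
\]
In a state of the disc with $S_z=S$, $K_M$ is the number of spin down electrons,
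and $\Lambda_M$ is that number plus the number of spin up holes.

\stmt{Lemma 6}
If $V\ge0$ is supported on $m\le N$, with $N\ge k$, then
\begin{equation}
H[V]\ge-C\,\TV(V)\,\frac{\ln N}{N}\,\overline{K_{3N}\Lambda_{3N}} .
\end{equation}

\stmt{Proof}
Let $\chi(s)$ be a fixed smooth nonnegative bump, rescaled to have support in
$[N,2N]$ and $\sum_s\chi(s)=1$. Put $\mathcal V=\sum_mV_m\Pi_m$ and
$W=\mathcal V\chi(\hat n_1+\hat n_2)$. Then $W\ge0$ acts within $F_{3N}$, and
$\Tr(W\Pi_m)=V_m$, so $H[V]$ is the bar of $\widehat W$. Since $\widehat W$
commutes with the spin rotations and the electron number of the disc, it can be
bounded on states with $S_z=S$. The first two terms of (\ref{What}) are
nonnegative, and thus
\[
\widehat W\ge-2\big(\|W^{T_2}\|+\|C_W\|\big)K_{3N}\Lambda_{3N}.
\]

Both norms are controlled by $\tilde w=\sum_m(-1)^mV_m\ell_m$, for which
$\tilde w(r^2)$ is the two dimensional Fourier transform of $w(q^2)$. We have
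\[
\sum_nz^n\sum_{m\le n}(-1)^m\ell_m(x)
=\frac1{1-z^2}\exp\Big[-\frac x2\,\frac{1-z}{1+z}\Big].
\]
The exponential has modulus at most one for $|z|<1$. Cauchy's formula on
$|z|=1-1/N$ therefore bounds the inner sums by $C\ln N$ for $n\le N$. Summation
by parts gives $\|\tilde w\|_\infty\lesssim\TV(V)\ln N$.

The partial transpose of $U_q\otimes U_q^\dagger$ is
$\exp[i\mathbf q\cdot(\mathbf R_1-\mathbf R_2^T)]$, and the two components of
$\mathbf R_1-\mathbf R_2^T$ commute. So
$\|\mathcal V^{T_2}\|\le2\|\tilde w\|_\infty$ by (\ref{Pi}). Write
$\chi(s)=\int\hat\chi(\phi)e^{i\phi s}d\phi$, with
$\|\hat\chi\|_1\lesssim1/N$. Multiplication by
$e^{i\phi\hat n}\otimes e^{i\phi\hat n}$ does not change the norm of a partial
transpose. Hence $\|W^{T_2}\|\lesssim\|\tilde w\|_\infty/N$.

The operator $C_W$ is diagonal. Exchange of the two particles acts as $(-1)^m$,
so
\[
(C_W)_{ii}=\sum_j\langle i,j|W|j,i\rangle
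=2\int_0^\infty\!\tilde w(2x)\,\ell_i(x)\,\varphi(x)\,dx,\qquad
\varphi=\sum_j\chi(i+j)\ell_j .
\]
By Parseval's identity, $\|\varphi\|_2\lesssim N^{-1/2}$ and
$\|x\varphi\|_2=\|\mathcal L\chi(i+\cdot)\|_2\lesssim N^{-3/2}$. The Schwarz
inequality on $x<1/N$ and on $x>1/N$ gives $\|\varphi\|_1\lesssim1/N$. Hence
$\|C_W\|\lesssim\|\tilde w\|_\infty/N$ as well. $\square$

\smallskip
The product $K_M\Lambda_M$ is quadratic in the number of excitations, so
singlet counting alone does not control it. In a state near the bottom of the
spectrum, however, a singlet pair cannot have many companions. Fix $Q\ge1$ and
$K$, and write $E=E(Q,K)$. Take unit vectors $\psi$ with
$\|(H-E)\psi\|\to0$. From now on brackets denote expectations in $\psi$.

\stmt{Lemma 7}
For $M\ge N_0$ and $n_0\le n\le c_1k$,
\begin{equation}
\frac1M\av{\overline{K_M\Lambda_M}}\lesssim
\Big(\frac Mk\Big)^5\Big[Q\ln k\,\av{\cP+d_n}
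+k\av{\overline\Omega}+o(1)\Big],
\label{few}
\end{equation}
where $o(1)$ tends to zero with $\|(H-E)\psi\|$, uniformly in $M$.

\stmt{Proof}
We first bound $\Lambda_M$ by $H$ in every sector. By (\ref{prod0}) the contact
interaction is
\[
H_c\equiv\overline{\rho(\pr k)^2}=Q+\sum_jb_jb_{k-j}P_{2j}.
\]
Integrality gives $|Q|\le H_c$, and so $\sum_{m\le2k}P_m\lesssim kH_c$. For
$(2k+1)\tau\le1/4$, Jensen's inequality gives
$G_\tau(k,k)\ge e^{-(2k+1)\tau}\ge3/4$. The other entries of $A_{\tau,k}$ then
sum to at most $1/4$. Each orbital has charge $0$ or $\pm1$, so
$|\rho(A_{\tau,k})|\ge|\rho(\pr k)|/2$. Keeping only these $\tau$ in
(\ref{split}) shows that $H_c\lesssim\sqrt k\,H$.

Addition of spins gives
\begin{equation}
\cS_M\equiv\cS(F_M\otimes F_M)=K_M[\cN(F_M)-K_M+1]\ge\tfrac12K_M\,\cN(F_M).
\label{casimir}
\end{equation}
Let $\cS'_M$ be the particle-hole image of $\cS_M$. If $\cN(F_M)\ge M$, then
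$\Lambda_M\le2K_M\le4\cS_M/M$. Otherwise the image of this inequality holds. In
either case $\Lambda_M\le4(\cS_M+\cS'_M)/M$. Now
$F_M\otimes F_M\le\sum_{m\le2M}\Pi_m$, and by (\ref{even}) the image of $P_m$ is
$P_m+2Q$ for even $m$. Hence $\Lambda_M\lesssim T_M+|Q|$.

For $n'=\lfloor c_1k\rfloor$ we have $D(F_{n'})\le2n'\Lambda_{n'}$ and
$\Tr[(F_{n'}\otimes F_{n'})\Pi_m]\le2n'$. Therefore
\[
d_{n'}\lesssim n'^{-2}\,\overline{\cS_{n'}+\cS'_{n'}}
\lesssim k^{-1}\sum_{m\le2k}P_m+|Q|\lesssim H_c .
\]
Using (\ref{growk}) with $n'$, we obtain for a disc at any position
\begin{equation}
\Lambda_M\lesssim(M/k)^2\sqrt k\,H .
\label{apriori}
\end{equation}

Removing a singlet from the disc does not change its spin. So
$\cS_M\Lambda_M=\sum_{i,j<M}B_{ij}^\dagger\Lambda_MB_{ij}$. We use
(\ref{casimir}) when $\cN(F_M)\ge c_2k$, and $K_M\Lambda_M\le M^2$ otherwise.
With (\ref{apriori}) this gives
\begin{equation}
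\av{\overline{K_M\Lambda_M}}\lesssim
(M/k)^2k^{-1/2}\,\Xi+M^2\av{\overline\Omega},\qquad
\Xi=\sum_{i,j<M}\av{\overline{B_{ij}^\dagger HB_{ij}}}.
\label{KL}
\end{equation}

To estimate $\Xi$, write $H=\int d\varrho(q)\,\rho_q^\dagger\rho_q$ with
$\rho_q=\rho(U_q)$. The measure $\varrho$ is even in $q$. For $B=B_{ij}$,
\begin{align*}
\av{B^\dagger HB}={}&E\av{B^\dagger B}+\av{B^\dagger B(H-E)}\\
&+\int d\varrho\,\Big\{2\av{B^\dagger\rho_q^\dagger[\rho_q,B]}
-\av{B^\dagger[\rho_q,[\rho_{-q},B]]}\Big\}.
\end{align*}
The first term in braces has modulus at most
$\frac12\|\rho_qB\psi\|^2+2\|[\rho_q,B]\psi\|^2$, and we absorb the first of
these into the left side. The commutators again remove singlet pairs. With
$U=U_q$,
\begin{align*}
[\rho_q,B_{uv}]&=B_{U^\dagger u,v}+B_{u,U^\dagger v},\\
[\rho_q,[\rho_{-q},B_{uv}]]&=2B_{uv}+B_{Uu,U^\dagger v}+B_{U^\dagger u,Uv}.
\end{align*}
Sum over $i,j$, take the bar and use the Schwarz inequality. With
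$\Phi(q)=\av{\overline{\cS(F_M\otimes U_qF_MU_q^\dagger)}}$ we find
\[
\Xi\lesssim E\,\Phi(0)+\int d\varrho\,[\Phi(0)+\Phi(q)+\Phi(2q)]+M^2o(1).
\]
The last term is $|\av{\overline{\cS_M}(H-E)}|$, and $\overline{\cS_M}/M^2$ is
bounded in the sector uniformly in $M$.

Comparison of the Gaussian weights shows that $\theta_M$ displaced by $\alpha$
is $\lesssim(1+|\alpha|^2/M)\,\theta_{2M+2|\alpha|^2}$. Here
$|\alpha|^2=q^2/2$, so (\ref{growk}) gives
\[
\Phi(q)\lesssim M^2(M/k)^2(1+q^2/k)^3\av{\cP+d_n}.
\]
By (\ref{moment}) and $E\le Q\Delta_k/2$, we obtain
$\Xi\lesssim M^2(M/k)^2[Qk^{-1/2}\ln k\,\av{\cP+d_n}+o(1)]$. Inserting this in
(\ref{KL}) proves the lemma. $\square$

\head{Proof of the Theorem}
Cut $V'$ into pieces supported on $[0,N_0]$ and on $(2^{r-1}N_0,2^rN_0]$,
$r\ge1$, and apply Lemmas 6 and 7 to each. By (\ref{Vp}) the first piece has
variation $\lesssim\eta$. The $r$th has variation
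$\lesssim k^3\,2^re^{-c2^r\ln^2k}$, which outweighs the polynomial factors in
(\ref{few}). For $1\le Q\le k^{\delta/2}$ we conclude that
\begin{equation}
\sqrt k\,\av{H[V']}\ge
-Ck^{-\delta/2}(\ln k)^{13}\av{\cP+d_n+k\overline\Omega}-o(1).
\label{rem}
\end{equation}

Equations (\ref{split}) and (\ref{decomp}) give
\[
w_k=(c_kw_*+V^+)+(w_>-\lambda w_b+w_g)+V' .
\]
By Lemmas 1 and 2, $\sqrt k\,H[c_kw_*+V^+]\gtrsim H[w_*]+\cP$, the term $P_0$ of
$\cP$ being supplied by (\ref{log}). The other two groups are bounded by
(\ref{longsum}) and (\ref{rem}), in which we choose $n$ and $N$ as in
(\ref{choice}). Adding the three bounds, we get
\begin{equation}
\sqrt k\,\av{2H-Q\Delta_k}\ge
\Big[c-C\delta-\frac C{\ln k}-\frac{C(\ln k)^{13}}{k^{\delta/2}}\Big]
\av{H[w_*]+\cP+k\overline\Omega}-o(1).
\label{final}
\end{equation}
The constants do not depend on $\delta$, $k$, $Q$ or $K$. Fix $\delta$ with
$C\delta<c/2$, and then $k_0$ so that the square bracket is positive for
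$k\ge k_0$. The three operators on the right are nonnegative. Letting
$\|(H-E)\psi\|\to0$ gives $E\ge Q\Delta_k/2$.

Suppose finally that $Q=1$ and that $\psi$ is an eigenstate of energy
$\Delta_k/2$. Then the term $o(1)$ is absent, and (\ref{final}) forces
$\av{H[w_*]}=0$. By (\ref{log}) every $P_m$ annihilates $\psi$, and hence so
does every $B_{ij}$. As $j\to\infty$, orbital $j$ holds exactly one electron, of
spin up, with probability tending to one. Thus
$\sqrt2\,\|B_{ij}\psi\|\to\|c_{i\downarrow}\psi\|$. It follows that
$c_{i\downarrow}\psi=0$ for all $i$, which means $K=0$. $\square$

\head{Discussion}
For large $k$, the comparison of two states in Ref.~\cite{ws} can thus be
replaced by an exact statement about all states. The polarized quasiparticle
binds no magnons, and no complex of charge up to $k^{\delta/2}$ lies below the
corresponding number of separated quasiparticles. The equality holds at each
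finite $k\ge k_0$. Since $k_0$ is independent of $K$, it covers the small spin
polarons of Refs.~\cite{kv,gao} and arbitrarily large textures alike. A Zeeman
term only adds a positive cost for each reversed spin.

The proof also explains the role of the level index. Each octave of the
logarithmic interaction adds a comparable penalty for singlet pairs in
Eq.~(\ref{log}), and a high level has of order $\ln k$ such octaves. The long
wavelengths that favor spreading the charge occupy only a fraction of order
$\delta$ of them. In the lowest level there is no logarithmic range.

The margin in (\ref{final}) opens only as $\ln k$ grows, so the $k_0$ obtained
by tracking our constants would be very large. The theorem therefore does not
settle $\nu=3$ or $5$, where the evidence against skyrmions of finite size
remains numerical \cite{ws,fertig,wojs}. It also concerns the model of
Ref.~\cite{ws}, a single level in a layer of zero thickness. Finite thickness
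\cite{cooper} and screening by other levels \cite{ag} change the weight $w_k$
and would need a separate analysis.

\end{document}
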